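\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tW}{\widetilde W}
\newcommand{\tg}{\widetilde g}
\newcommand{\app}{v^{\mathrm{app}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\feature}[1]{\smallskip\noindent\emph{#1.}\ }

\newtheorem{thm}{Theorem}[section]
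\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Total loss of regularity for NLS]{Total loss of regularity on the pathological set for scaling-supercritical nonlinear Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the solutions of the nonlinear Schr\"odinger equation with odd power $p$ whose data are mollifications of a function $f$ in a scaling-supercritical space $H^s(\R^d)$. Let $p\geq11$ and $0\le s<\frac{p-9}{6(p-1)}$. For a generic $f$, we prove that these solutions accumulate in $L^2$, in arbitrarily short time, at every function having the same modulus as $f$. They therefore diverge as distributions and are unbounded in $H^\sigma$ for every $\sigma>0$, so the loss of regularity exponent of Lebeau and Alazard--Carles is not sharp for this equation. The instability comes from a thin and fast wave of vanishing norm, which rotates the phase of the background it crosses. For every $0<s<s_c$ and both signs of the nonlinearity, we also show that the pathological set with loss of regularity is a dense $G_\delta$ set, and that a dense set of data inflates along the whole family of mollifications.
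\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the equation
\begin{equation}\label{NLS}\tag{NLS}
i\partial_tu+\Delta u=\mu|u|^{p-1}u,\qquad (t,x)\in\R\times\R^d,\qquad d\geq2,
\end{equation}
where $p=2m+1\geq3$ is an odd integer, and $\mu=1$ (defocusing case) or $\mu=-1$ (focusing case). The scaling $u\mapsto R^{-1/m}u(t/R^2,x/R)$ preserves the equation and multiplies the $\dot H^\sigma$ norm by $R^{s_c-\sigma}$, where $s_c=\frac d2-\frac1m$. We are interested in data $f\in H^s(\R^d)$ with $s<s_c$. Fix $\rho\in C_c^\infty(\R^d)$ with $\int\rho=1$, put $\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$, and denote by $u^\eps$ the maximal smooth solution with datum $\rho_\eps*f$. Whenever we write $u^\eps(t)$ in a statement, we also assert that $t$ lies in the lifespan of $u^\eps$. The question is how much of the regularity of $f$ survives in $u^\eps$, uniformly in $\eps$. Our main result, Theorem~\ref{thm:phase}, gives a range of $(p,s)$ in which, for a generic $f$, no Sobolev norm of positive index stays bounded.

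\heading{Norm inflation and loss of regularity}
For $0<s<s_c$, Christ, Colliander and Tao \cite{CCT} found smooth data tending to zero in $H^s$ whose solutions become large in $H^s$ in arbitrarily short time. Following the work of Lebeau \cite{Leb} on the wave equation, Carles \cite{Car}, Alazard and Carles \cite{AC} and Thomann \cite{Tho} showed that the solutions may become large in $H^\sigma$ for all
\begin{equation}\label{eq:AC}
\sigma>I(s):=\frac{s}{1+m(s_c-s)}.
\end{equation}
These works use a single concentrated bubble, whose potential energy is converted into oscillations. In the defocusing energy-supercritical case, the exponent \eqref{eq:AC} is sharp at $s=s_{\rm sob}:=\frac{dm}{2m+2}$, because $I(s_{\rm sob})=1$ and the energy is conserved. An infinite loss of regularity is known in Sobolev spaces of negative index \cite{CDS,CK}. To our knowledge, no such result was available for the defocusing equation at positive regularity.

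\heading{Pathological set and probabilistic well-posedness}
For suitable random data of supercritical regularity, the solutions $u^\eps$ converge almost surely; see \cite{BOP} and \cite[Theorem 1.3]{CG} for the cubic equation on $\R^3$. Sun and Tzvetkov \cite{ST} discovered, for the wave equation, that this coexists with norm inflation on a dense $G_\delta$ set of data, which they called pathological. Camps and Gassot \cite[Theorem 1.4]{CG} proved a counterpart for \eqref{NLS} on $\R^3$: for $0<s<s_c$ and $f$ in a dense set, $\norm{u^{\eps_n}(t_n)}_{H^s}\to\infty$ along some sequences $\eps_n,t_n\to0$. Carles and Gassot \cite[Theorem 1.2]{CaG} replaced $H^s$ by $H^\sigma$, $\sigma>I(s)$, for the defocusing equation in any dimension and $s\le2$. In both papers the inflation occurs along a sequence $\eps_n$, and the $G_\delta$ property requires smooth solutions to be global.

\heading{Main results}
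For $0\le\sigma\le s$, let $\cP_\sigma$ be the set of $f\in H^s(\R^d)$ for which there are $\eps_n,t_n\to0$ such that
\[
\norm{u^{\eps_n}(t_n)}_{H^{\sigma'}}\longrightarrow\infty\qquad\text{for every }\sigma'>\sigma.
\]
These sets increase with $\sigma$. By conservation of mass, membership in $\cP_0$ is the strongest possible loss of Sobolev regularity, and we call it a \emph{total loss}.

\begin{thm}[Arbitrary phases and total loss]\label{thm:phase}
Let $\mu=\pm1$, $p\geq11$ and $0\le s<\frac{p-9}{6(p-1)}$. There is a dense $G_\delta$ set $\mathcal G\subset H^s(\R^d)$ with the following property. For every $f\in\mathcal G$ and every measurable function $\chi$ with $|\chi|=1$, there are $\eps_n,t_n\to0$ such that
\[
u^{\eps_n}(t_n)\longrightarrow\chi f\quad\text{in }L^2(\R^d).
\]
In particular $\mathcal G\subset\cP_0$, and for $f\in\mathcal G$ there is no $T>0$ such that $u^\eps$ converges in $C([0,T];\mathcal D'(\R^d))$.
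\end{thm}

The next two statements cover the whole range $0<s<s_c$.

\begin{thm}[Generic loss of regularity]\label{thm:generic}
Let $\mu=\pm1$ and $0<s<s_c$. Set
\[
\theta=\min\Big\{\frac2{p-1},\ \Big(3s-\frac{p-9}{2(p-1)}\Big)_+\Big\},\qquad
\sigma_*=\frac{s\theta}{s_c-s+\theta}.
\]
Then $\cP_{\sigma_*}$ is a dense $G_\delta$ subset of $H^s(\R^d)$. If $d=3$, $\mu=-1$ and $p\in\{3,5\}$, the same is true of $\cP_0$.
\end{thm}

The value $\theta=\frac2{p-1}$ gives $\sigma_*=I(s)$. Hence $\sigma_*\le I(s)$ always, and $\sigma_*<I(s)$ when $p\geq7$ and $s<\frac{p-5}{6(p-1)}$.

\begin{thm}[Inflation along the whole family]\label{thm:family}
Let $\mu=\pm1$, $0<s<s_c$ and $\sigma>I(s)$. There are $\beta,\gamma>0$ and a dense set of $f\in H^s(\R^d)$ such that, for all sufficiently small $\eps>0$,
\[
\norm{u^\eps(\eps^\beta)}_{H^\sigma}\geq\eps^{-\gamma}.
\]
\end{thm}

With $\sigma=s$, this gives the full limit that was left open in \cite[Remark 2.4]{CG}. We now comment on the proofs.

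\feature{The mechanism}
We add to a smooth background a sheet of thickness $h$, amplitude $A$ and frequency $k$ in the normal direction. The sheet crosses the background in a time of order $1/k$. It covers a given point during a time $h/k$, and rotates the phase there by an angle of order $A^{2m}h/k$. We therefore take $A^{2m}=k/h$. The pressure inside the sheet spreads it after a time $h/A^m$, which exceeds $1/k$ if $k\gg h^{-3}$. The $H^s$ norm of the sheet is then close to
\[
Ah^{1/2}k^s\approx h^{\frac12-\frac2m-3s},
\]
and this tends to zero exactly in the range of Theorem~\ref{thm:phase}. The idea that a high frequency can drive the phase of a low one goes back to \cite{CCTper}, at negative regularity on the circle, where the driving wave has a mass of order one. Here its mass tends to zero, and it acts on the whole background because it is concentrated and moves.

\feature{Analytic geometric optics}
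The sheet rotates its own phase by an angle of order $1/h$, so that the Gronwall lemma loses a factor $e^{C/h}$. We build an approximate solution with an even smaller error. For a single phase this is the analytic WKB method of G\'erard \cite{Ger} and Thomann \cite{Tho}. As in Grenier's method \cite{Gre}, we let the phase depend on the full amplitude, and we use norms of the type introduced by Nagumo \cite{Nag}. The additional work is to handle two interacting waves and all their harmonics.

\feature{Genericity and the focusing case}
The use of Baire's theorem follows \cite{ST}, where it is credited to Burq and G\'erard. Global existence is not needed, since the lifespan is lower semicontinuous. The superposition of bubbles in Theorem~\ref{thm:family} is in the spirit of \cite{Leb,ST,CG}, with one bubble at every dyadic scale. We decouple the bubbles by translating them far away, so that, unlike those of \cite{CG,CaG}, our proofs of Theorems~\ref{thm:generic} and~\ref{thm:family} do not apply on the torus. The last assertion of Theorem~\ref{thm:generic} is a short consequence of the ring blow-up solutions of \cite{MRS,RS}.

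\heading{Conclusion}
For the defocusing equation, conservation of energy forbids a total loss when $s\geq s_{\rm sob}$ and $s<s_c$. The natural conjecture is that this is the only obstruction, namely that $\cP_0$ is dense whenever $0<s<\min(s_c,s_{\rm sob})$. We prove this only for $p\geq11$ and $s\le\frac{p-9}{6(p-1)}$. In particular, for the defocusing cubic and quintic equations we do not go below $I(s)$.

\heading{Outline of the paper}
Section~\ref{sec:waves} constructs the solutions made of a background and a fast wave. Section~\ref{sec:generic} deduces Theorems~\ref{thm:phase}, \ref{thm:family} and~\ref{thm:generic}, in this order.

\section{A fast wave crossing a background}\label{sec:waves}

\subsection{Unstable profile}
Fix $0<\delta\le\frac1{2m}$ and $C_0\geq1$. For $0<h<1$ we set
\[
\lambda=h^\delta,\qquad k=h^{-3-2\delta},\qquad A=(k/h)^{\frac1{2m}},\qquad\omega(x)=\jap x^{-d}.
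\]
The data of the construction may depend on $h$. They consist of a continuous weight $g$ on $\R^d$ such that
\begin{equation}\label{H1}
0<g\le\omega,\qquad g(x+y)\le C_0g(x)\ \text{ for }|y|\le h,\qquad\int_{-2}^2g(x-2\tau e_1)\,d\tau\le C_0h,
\end{equation}
two holomorphic functions $F,W$ on $\{x\in\C^d:|\Im x|<h\}$ such that
\begin{equation}\label{H2}
|F(x)|\le C_0\,\omega(\Re x),\qquad|W(x)|\le C_0\,g(\Re x),
\end{equation}
and a number $\alpha$ such that
\begin{equation}\label{H3}
\alpha\geq h,\qquad\alpha^{2m}\le\lambda h.
\end{equation}
Note that $h\le\lambda$ and $\alpha^2\le h^{1/m}\le\lambda$. We write
\[
\tW(\tau,x)=W(x-2\tau e_1),\qquad\Theta(\tau,x)=\frac{m+1}h\int_0^\tau|\tW(\tau',x)|^{2m}\,d\tau'.
\]
In this section, constants depend only on $d,p,\delta,C_0$.

\begin{prop}[Two-wave solutions]\label{prop:main}
For $h$ small enough, there is a solution $u\in C([0,1/k];H^d)$ of \eqref{NLS} such that, for $0\le s\le1$ and $0\le\tau\le1$,
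\begin{align}
\norm{u(0)-A\alpha F}_{H^s}&\le CAk^s\norm g_{L^2},\label{eq:initial}\\
\norm{u(\tau/k)-A\alpha Fe^{-i\mu\Theta(\tau)}}_{L^2}&\le CA\big(\alpha\lambda+\norm g_{L^2}\big).\label{eq:final}
\end{align}
If $F=0$, then $u(0)=AWe^{ikx_1}$, and there is a real function $\phi(\tau,x)$ with $|h\nabla\phi|\le C\lambda$ such that
\begin{equation}\label{eq:single}
\big\|u(\tau/k)-A\tW e^{ik(x_1-\tau)}e^{i(\phi-\mu\tau|\tW|^{2m})/h}\big\|_{L^2}\le CA\big(\lambda\norm g_{L^2}+e^{-1/h}\big).
\end{equation}
\end{prop}

The proof occupies the rest of the section. With $u(t,x)=Av(kt,x)$, the equation becomes
\begin{equation}\label{eq:v}
i\partial_\tau v+k^{-1}\Delta v=\mu h^{-1}|v|^{2m}v.
\end{equation}
We look for an approximate solution of the form
\begin{equation}\label{eq:ansatz}
\app=\sum_{n\in\Z}v_ne^{in\psi},\qquad\psi=k(x_1-\tau)+\frac\Phi h,\qquad\Phi\text{ real}.
\end{equation}
Then $|\app|^{2m}\app=\sum_n\cN_ne^{in\psi}$, where $\cN_n$ is the sum of the products $v_{n_1}\bar v_{n_2}\cdots v_{n_p}$ over $n_1-n_2+\dots+n_p=n$. Put
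\[
P(X,Y)=\sum_{j=0}^m\binom{m+1}j\binom mjX^{m-j}Y^j,\qquad P_0=P(|v_0|^2,|v_1|^2),\qquad P_1=P(|v_1|^2,|v_0|^2).
\]
The products that involve only $v_0$ and $v_1$ contribute $P_0v_0$ to $\cN_0$ and $P_1v_1$ to $\cN_1$. We also set
\[
D=h\nabla,\qquad D^2=h^2\Delta,\qquad\cQ v=2D\Phi\cdot Dv+(D^2\Phi)v,\qquad\Gamma=2D_1\Phi+\lambda^2h\,D\Phi\cdot D\Phi.
\]
Since $k^{-1}=\lambda^2h^3$, we have
\[
k^{-1}|\nabla\psi|^2=k(1+\lambda^2h\Gamma),\qquad
\partial_\tau\psi+k^{-1}|\nabla\psi|^2=h^{-1}\big((\partial_\tau+2\partial_1)\Phi+\lambda^2D\Phi\cdot D\Phi\big).
\]
Consequently, \eqref{eq:ansatz} solves \eqref{eq:v} provided that
\begin{equation}\label{eq:eikonal}
(\partial_\tau+2\partial_1)\Phi+\lambda^2D\Phi\cdot D\Phi+\mu P_1=0
\end{equation}
and, for all $n\in\Z$,
\begin{equation}\label{eq:modes}
i(\partial_\tau+2n\partial_1)v_n+\lambda^2hD^2v_n+in\lambda^2\cQ v_n+\frac\mu h(nP_1v_n-\cN_n)=n(n-1)k(1+\lambda^2h\Gamma)v_n.
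\end{equation}
The modes $n=0,1$ are transported, and the others are determined by the large right-hand side. Let $E=e^{-i\mu\Theta}$ and $\Phi^0=-\mu\tau|\tW|^{2m}$. We introduce the unknown $z=(\phi,(z_n)_{n\in\Z})$ through
\begin{equation}\label{eq:unknown}
\begin{gathered}
\Phi=\Phi^0+\phi,\qquad v_1=\tW+\lambda z_1,\qquad v_0=\alpha EV,\quad V=F+z_0,\\
v_n=\lambda h^2z_n\quad(n\neq0,1).
\end{gathered}
\end{equation}
For $n=0,1$ we then have $\cN_n=P_nv_n+\lambda h^2R_n$, where every monomial of $R_n$ contains a factor $z_{n'}$ or $\bar z_{n'}$ with $n'\neq0,1$. For these two values of $n$, the operator
\[
\cI_nG(\tau,x)=\tau\int_0^1G\big(\eta\tau,x-2n(1-\eta)\tau e_1\big)\,d\eta
\]
inverts $\partial_\tau+2n\partial_1$ with zero initial value. Equations \eqref{eq:eikonal} and \eqref{eq:modes} follow from the system
\begin{align}
\phi&=-\cI_1\big[\mu(P_1-|\tW|^{2m})+\lambda^2D\Phi\cdot D\Phi\big],\label{S1}\\
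z_1&=\cI_1\big[i\lambda hD^2v_1-\lambda\cQ v_1-i\mu hR_1\big],\label{S2}\\
z_0&=\cI_0\Big[i\lambda^2hE^{-1}D^2(EV)-\frac{i\mu}h\big(P_0-(m+1)|\tW|^{2m}\big)V-\frac{i\mu\lambda h}\alpha E^{-1}R_0\Big],\label{S3}\\
z_n&=-\lambda^2h\Gamma z_n-\frac{\mu\lambda\,\cN_n}{n(n-1)}\notag\\
&\quad+\frac{\lambda^2h^2}{n(n-1)}\big[ih(\partial_\tau+2n\partial_1)+\lambda^2h^2D^2+in\lambda^2h\cQ+\mu nP_1\big]z_n\quad(n\neq0,1).\label{S4}
\end{align}
We abbreviate it as $z=\lambda\cT(z)$. The map $\cT$ is polynomial of degree at most $p$ in $z$ and $\bar z$.

\subsection{Analytic estimates}
For $(\tau,x)\in\C\times\C^d$ let
\[
\ell(\tau,x)=1-\tfrac12|\Re\tau|-h^{-1}\big(3|\Im\tau|+|\Im x|\big),\qquad\Omega=\{\ell>0\}.
\]
The domain $\Omega$ is convex, and $\ell\geq\frac12$ on $[0,1]\times\R^d$. In the formulas above, we extend $\bar G$ holomorphically as $G^*(\tau,x)=\overline{G(\bar\tau,\bar x)}$, and $|G|^2$ as $GG^*$. We use the weights $1$, $\omega=\omega(\Re x)$ and $\tg=g(\Re(x-2\tau e_1))$, which satisfy $\tg\le C\omega\le C$ on $\Omega$. For a weight $\varpi$, an integer $q\geq0$ and a holomorphic function $G$ on $\Omega$, we set
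\[
\norm G_{q,\varpi}=\sup_\Omega\ \ell^q\varpi^{-1}|G|.
\]
These norms are nonincreasing in $q$ and invariant under $G\mapsto G^*$. They satisfy $\norm{GG'}_{q+q',\varpi\varpi'}\le\norm G_{q,\varpi}\norm{G'}_{q',\varpi'}$.

\begin{lem}[Derivatives and integrals]\label{lem:nagumo}
Let $\partial$ be one of $\partial_\tau,\partial_1,\dots,\partial_d$. Uniformly in $q$,
\begin{align}
\norm{h\partial G}_{q+1,\varpi}&\le C(q+1)\norm G_{q,\varpi},&&\varpi\in\{1,\omega,\tg\},\label{N1}\\
\norm{\cI_nG}_{q,\varpi}&\le C(q+1)^{-1}\norm G_{q,\varpi},&&(n,\varpi)\in\{(0,\omega),(1,1),(1,\tg)\},\label{N2}\\
\norm{\cI_0G}_{q,\varpi}&\le Ch\norm G_{q,\varpi\tg},&&\varpi\in\{1,\omega\}.\label{N3}
\end{align}
\end{lem}

\begin{proof}
For \eqref{N1}, apply Cauchy's formula on the disc of radius $\frac{h\ell}{4(q+2)}$ in the relevant variable. On this disc, $\ell$ is at least $1-\frac1{q+2}$ times its value at the center, and the weights vary by a bounded factor.

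In \eqref{N2}, the weight is constant along the path of integration. At the point of parameter $\eta$ on this path, the function $\ell$ is at least
\[
\ell(\tau,x)+(1-\eta)\big(\tfrac12|\Re\tau|+h^{-1}|\Im\tau|\big)\geq\ell(\tau,x)+\tfrac12(1-\eta)|\tau|.
\]
For $q\geq2$ we conclude from $|\tau|\int_0^1(\ell+\frac12(1-\eta)|\tau|)^{-q}d\eta\le\frac2{q-1}\ell^{1-q}$, and for $q\le1$ from $|\tau|\le3$.

For \eqref{N3} it suffices to bound $|\tau|\int_0^1g(\Re x-2\eta\Re\tau\,e_1)\,d\eta$ by $Ch$. If $|\Re\tau|\le h$, then $|\tau|\le2h$. Otherwise $|\tau|\le2|\Re\tau|$, and we use the last condition in \eqref{H1}.
\end{proof}

By \eqref{N3}, the function $\Theta=(m+1)h^{-1}\cI_0|\tW|^{2m}$ is bounded on $\Omega$. Thus
\begin{equation}\label{eq:fixed}
\norm{\tW}_{0,\tg}+\norm F_{0,\omega}+\norm{\Phi^0}_{0,1}+\norm{E}_{0,1}+\norm{E^{-1}}_{0,1}\le C,\qquad E^*=E^{-1}.
\end{equation}
We shall expand $z$ to the order $N=\lceil1/h\rceil$, and measure the term of order $j$ in the norm
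\[
[z]_j=(j+1)\norm\phi_{2j,1}+\norm{z_0}_{2j,\omega}+\sum_{n\neq0}\norm{z_n}_{2j,\tg}.
\]

\begin{lem}[Majorant estimate]\label{lem:majorant}
Let $Z(\zeta)=\sum_{l=1}^N\zeta^lz^{(l)}$, where $\zeta$ is a real variable and $[z^{(l)}]_l\le M_l$. Write $\cT(Z(\zeta))=\sum_{j=0}^{pN}\zeta^j\cT_j$. Then $[\cT_j]_{j+1}$ is at most $C_1$ times the coefficient of $\zeta^j$ in $(1+\sum_lM_l\zeta^l)^p$, for some constant $C_1$.
\end{lem}

\begin{proof}
Expand the right-hand sides of \eqref{S1}--\eqref{S4} into monomials, and regard the functions in \eqref{eq:fixed} as factors of order zero. A monomial that contributes to $\zeta^j$ has at most $p$ unknown factors, whose orders add up to $j$, and it contains at most two derivatives. It can therefore be estimated with $q=2j+2$. Set $J=j+1$, so that $hJ\le C$. By \eqref{N1}, each operator $h\partial$ costs a factor $CJ$. The first derivative falling on a factor $\Phi$ costs only a constant, because of the coefficient in front of $\norm\phi_{2l,1}$ in $[z]_l$. In particular $\cQ$ costs $CJ$, while $D\Phi\cdot D\Phi$ and $\Gamma$ cost $C$. Sums over harmonics are handled by $\ell^1*\ell^1\subset\ell^1$. We must check that the total cost of each monomial is at most $C\lambda$.

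In \eqref{S1}, every monomial has a coefficient $O(\lambda)$ or $O(\alpha^2)$, and $\alpha^2\le\lambda$. The gain $C/J$ in \eqref{N2} compensates for the coefficient $j+2$ in $[\,\cdot\,]_{j+1}$.

In \eqref{S2}, every monomial has a factor with weight $\tg$. By \eqref{N2}, the three terms cost $C\lambda hJ^2/J$, $C\lambda J/J$ and $Ch$.

In \eqref{S3}, the first term costs $C\lambda^2hJ^2/J$. The last term has weight $\tg\le C\omega$ and costs $C\lambda h/\alpha\le C\lambda$. In the middle term, $P_0-(m+1)|\tW|^{2m}$ is the sum of $\alpha^{2m}|V|^{2m}$ and of monomials with weight $\tg$ and coefficient $O(\lambda)$ or $O(\alpha^2)$. The former costs $C\alpha^{2m}/h\le C\lambda$, by \eqref{H3} and \eqref{N2}. The latter cost $C\lambda$, since \eqref{N3} absorbs the factor $1/h$.

In \eqref{S4}, the numbers $\frac1{n(n-1)}$ and $\frac1{n-1}$ are bounded. Since $n\neq0$, every monomial of $\cN_n$ contains a mode of nonzero index, and so has weight $\tg$. The three terms cost $C\lambda^2h$, $C\lambda$ and $C\lambda^2h^2(J+h^2J^2)$.
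\end{proof}

The coefficient $\cT_j$ depends only on $z^{(1)},\dots,z^{(j)}$. We may thus define recursively
\[
z^{(j+1)}=\cT_j\qquad(0\le j<N).
\]
The following properties are immediate by induction. The component $\phi^{(j)}$ is real at real points. The components $\phi^{(j)},z_0^{(j)},z_1^{(j)}$ vanish at $\tau=0$. The harmonics of $\cT_j$ vanish for $|n|>p(j+1)$. If $F=0$, then $z_n^{(j)}=0$ for all $n\neq1$.

Let $M(\zeta)=\sum_{j\geq1}M_j\zeta^j$ be the solution of $M=C_1\zeta(1+M)^p$ that is holomorphic near $0$. Then $0\le M_j\le C_2^j$ for some constant $C_2$. By Lemma~\ref{lem:majorant} and induction,
\[
[\cT_j]_{j+1}\le M_{j+1}\le C_2^{j+1}\qquad(0\le j\le pN).
\]
We now take $z=Z(\lambda)$, for which
\[
z-\lambda\cT(z)=-\sum_{j=N}^{pN}\lambda^{j+1}\cT_j.
\]
On $\{\ell\geq\frac14\}$ we have $\ell^{-2j}\le16^j$. For $h$ small, summing the geometric series gives, on this set,
\begin{equation}\label{eq:size}
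|\phi|\le C\lambda,\qquad|z_0|\le C\lambda\omega,\qquad\sum_{n\neq0}|n||z_n|\le C\lambda\tg.
\end{equation}
The components of $z-\lambda\cT(z)$ satisfy the same bounds with $(C\lambda)^N$ in place of $C\lambda$. By Cauchy's formula, all these bounds remain true on $[0,1]\times\R^d$ after any fixed number of operators $h\partial$ is applied.

\subsection{Perturbative analysis}
Define $\app$ by \eqref{eq:ansatz} and \eqref{eq:unknown}, and let
\[
\mathcal E=i\partial_\tau\app+k^{-1}\Delta\app-\mu h^{-1}|\app|^{2m}\app.
\]
The error $\mathcal E$ is a sum of $O(N)$ harmonics. Their amplitudes are linear in $z-\lambda\cT(z)$ and its first derivatives, with coefficients bounded by a power of $1/h$. The defect in \eqref{eq:eikonal} does not decay in space, but it is multiplied by $nv_n/h$, which does. Hence
\begin{equation}\label{eq:error}
\sup_{0\le\tau\le1}\norm{\mathcal E(\tau)}_{H^d}\le h^{-C}(C\lambda)^N.
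\end{equation}

Set $\nu=h^5$ and $\norm G_{(\nu)}^2=\sum_{|\gamma|\le d}\norm{(\nu\partial_x)^\gamma G}_{L^2}^2$. The harmonics of $\app$ satisfy $|n\nabla\psi|\le CNk\le C/\nu$. Together with \eqref{eq:size}, this gives $\norm{(\nu\partial_x)^\gamma\app}_{L^\infty}\le C$ for $|\gamma|\le d$. By the Leibniz rule and the rescaled algebra property of $H^d$,
\[
\norm{\app G}_{(\nu)}\le C\norm G_{(\nu)},\qquad\norm{GG'}_{(\nu)}\le C\nu^{-d/2}\norm G_{(\nu)}\norm{G'}_{(\nu)}.
\]
Let $v$ be the maximal $H^d$ solution of \eqref{eq:v} with $v(0)=\app(0)$, and let $v^\sharp=v-\app$. As long as $\tau\le1$ and $\norm{v^\sharp}_{(\nu)}\le\nu^{d/2}$, Duhamel's formula and \eqref{eq:error} yield
\[
\norm{v^\sharp(\tau)}_{(\nu)}\le h^{-C}(C\lambda)^N+\frac Ch\int_0^\tau\norm{v^\sharp(\tau')}_{(\nu)}\,d\tau'.
\]
Since $N\geq1/h$ and $\lambda\to0$, the Gronwall lemma gives, for $h$ small,
\begin{equation}\label{eq:close}
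\norm{v^\sharp(\tau)}_{(\nu)}\le e^{C/h}h^{-C}(C\lambda)^N\le e^{-1/h}.
\end{equation}
By continuity, $v$ exists and satisfies \eqref{eq:close} on the whole interval $[0,1]$.

At $\tau=0$ we have
\[
v(0)-\alpha F=We^{ikx_1}+\lambda h^2\sum_{n\neq0,1}z_n(0)e^{inkx_1}.
\]
By \eqref{eq:size}, this function has $L^2$ norm at most $C\norm g_{L^2}$ and $H^1$ norm at most $Ck\norm g_{L^2}$. Interpolation gives \eqref{eq:initial}. Next,
\[
v-\alpha EF=\alpha Ez_0+\sum_{n\neq0}v_ne^{in\psi}+v^\sharp,
\]
so \eqref{eq:final} follows from \eqref{eq:size}, \eqref{eq:close} and $e^{-1/h}\le\alpha\lambda$. If $F=0$, then $\app=(\tW+\lambda z_1)e^{i\psi}$, which gives \eqref{eq:single}. This proves Proposition~\ref{prop:main}.\qed

\section{Generic ill-posedness}\label{sec:generic}

\subsection{Preliminaries}
For $f\in H^d(\R^d)$, let $S_tf$, $0\le t<T^*(f)$, be the maximal solution of \eqref{NLS} in $H^d$. We use the following standard consequences of the algebra property. The set $\{(t,f):t<T^*(f)\}$ is open in $[0,\infty)\times H^d$, and $S_tf$ is continuous on it. If $\norm f_{H^d}$ is small, then $T^*(f)>1$ and $\norm{S_tf}_{H^d}\le2\norm f_{H^d}$ for $t\le1$. Finally, a contraction in the Wiener algebra, whose norm controls the growth of the $H^d$ norm, gives
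\begin{equation}\label{eq:wiener}
T^*(f)\geq c\norm{\widehat f}_{L^1}^{-2m}.
\end{equation}
The map $f\mapsto\rho_\eps*f$ is continuous from $H^s$ to $H^d$, and it converges strongly to the identity on $H^d$. We deduce the following lemma.

\begin{lem}[Open sets]\label{lem:open}
Let $\Lambda$ be a continuous real function on $H^s\times H^d$, and let $n\geq1$. The set of $f\in H^s$ such that $\Lambda(f,u^\eps(t))>0$ for some $\eps,t\in(0,1/n)$ is open. It contains every $f\in H^d$ such that $\Lambda(f,S_tf)>0$ for some $0<t<\min(1/n,T^*(f))$.
\end{lem}

\begin{lem}[Decoupling]\label{lem:far}
Let $0\le\sigma\le d$. Let $K$ be a compact set of triples $(T,f,f')\in[0,\infty)\times H^d\times H^d$ such that $T<\min(T^*(f),T^*(f'))$. For $|y|$ large, the solution $u$ with datum $f+f'(\cdot-y)$ exists on $[0,T]$ for all $(T,f,f')\in K$. Moreover, as $|y|\to\infty$, uniformly on $K$ and in $t\in[0,T]$,
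\[
\norm{u(t)-S_tf-(S_tf')(\cdot-y)}_{H^d}\to0,\qquad
\norm{u(t)}_{H^\sigma}^2-\norm{S_tf}_{H^\sigma}^2-\norm{S_tf'}_{H^\sigma}^2\to0.
\]
\end{lem}

\begin{proof}
The functions $S_tf$ and $S_tf'$ range over a compact subset of $H^d$. For $G,G'$ in such a set, approximation by compactly supported functions shows that $\norm{G\,G'(\cdot-y)}_{H^d}$ and $\jap{G,G'(\cdot-y)}_{H^\sigma}$ tend to zero uniformly. Hence $S_tf+(S_tf')(\cdot-y)$ solves \eqref{NLS} up to an error that tends to zero in $L^\infty([0,T];H^d)$. The Gronwall lemma gives existence and the first limit, and the second limit follows.
\end{proof}

\begin{lem}[Detecting oscillations]\label{lem:osc}
Assume that $\norm U_{L^2}\le C_3a$ and $\norm{U(\cdot+y)-U}_{L^2}\geq c_3a$. For $\sigma>0$, we have $\norm U_{\dot H^\sigma}\geq ca|y|^{-\sigma}$, where $c>0$ depends only on $c_3,C_3,\sigma$.
\end{lem}

\begin{proof}
The frequencies $|\xi|\le c_3/(2C_3|y|)$ contribute at most $c_3a/2$ to the norm of the difference. The remaining part of $U$ thus has $L^2$ norm at least $c_3a/4$.
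\end{proof}

From now on we write $x=(x_1,x')$ and $\kappa=\frac{m+1}2\int_\R e^{-2my^2}dy$.

\subsection{Arbitrary rotations of the phase}

\begin{prop}[Discontinuity at every datum]\label{prop:rotation}
Let $p\geq11$ and $0\le s<\frac{p-9}{6(p-1)}$. Let $f\in H^s$, and let $\chi$ be measurable with $|\chi|=1$. There are $f_l\in H^d$ and $0<t_l<T^*(f_l)$ such that $t_l\to0$, $f_l\to f$ in $H^s$, and $S_{t_l}f_l\to\chi f$ in $L^2$.
\end{prop}

\begin{proof}
By density, we may assume that $f=F$ with $\widehat F\in C_c^\infty$. We may also assume that $\chi=e^{-i\mu\Theta_\infty}$, where
\[
\Theta_\infty(x)=\kappa\sum_{|j|\le L^2}|b_j(x')|^{2m}\,\mathbf 1_{(j/L,(j+1)/L)}(x_1),
\]
$L$ is a positive integer, and each $b_j$ is a polynomial times $e^{-x'\cdot x'}$. Indeed, any $\chi$ can be written $e^{-i\mu\Xi}$ with $1\le\Xi\le1+2\pi$. Locally in measure, we can approximate $\Xi$ by positive functions that are piecewise constant in $x_1$ and continuous in $x'$, and then by functions $\Theta_\infty$, thanks to the Weierstrass theorem. This gives the convergence of $\chi F$ in $L^2$.

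We apply Proposition~\ref{prop:main} with $\alpha=1/A$ and
\[
W(x)=\sum_{|j|\le L^2}b_j(x')e^{-(x_1-j/L)^2/h^2},\qquad
g(x)=\frac{\omega(x)}{2L^2+1}\sum_{|j|\le L^2}\Big\langle\frac{x_1-j/L}h\Big\rangle^{-2}.
\]
Conditions \eqref{H1} and \eqref{H2} hold with $C_0$ independent of $h$, and $\norm g_{L^2}\le Ch^{1/2}$. Condition \eqref{H3} holds because $\alpha=h^{(2+\delta)/m}\geq h$ and $\alpha^{2m}=h/k$. Moreover,
\[
Ak^s\norm g_{L^2}\le Ch^{\frac12-\frac{2+\delta}m-(3+2\delta)s}.
\]
The assumption on $s$ reads $3s+\frac2m<\frac12$, so this quantity tends to zero with $h$ if $\delta$ is fixed small enough. By \eqref{eq:initial}, $u(0)\to F$ in $H^s$. At $\tau=\frac1{2L}$,
\[
\Theta(\tau,x)=\frac{m+1}{2h}\int_{x_1-1/L}^{x_1}|W(y,x')|^{2m}\,dy\longrightarrow\Theta_\infty(x)\qquad\text{for }x_1\notin L^{-1}\Z.
\]
By \eqref{eq:final} and dominated convergence, $u(\tau/k)\to\chi F$ in $L^2$.
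\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
Choose a sequence $(\chi_j)$ that is dense, for local convergence in measure, among the functions of modulus one. Let $\mathcal G_{j,n}$ be the set of $f\in H^s$ such that $\norm{u^\eps(t)-\chi_jf}_{L^2}<1/n$ for some $\eps,t\in(0,1/n)$. By Lemma~\ref{lem:open} and Proposition~\ref{prop:rotation}, this set is open and dense. Hence $\mathcal G=\bigcap_{j,n}\mathcal G_{j,n}\setminus\{0\}$ is a dense $G_\delta$ set. Every $\chi f$ is an $L^2$ limit of functions $\chi_jf$, and the first assertion follows.

Given $f\in\mathcal G$, choose $\eps_n,t_n<1/n$ such that $\norm{u^{\eps_n}(t_n)-e^{inx_1}f}_{L^2}\le1/n$. The mass of $u^{\eps_n}(t_n)$ tends to $\norm f_{L^2}^2>0$ and leaves every bounded set of frequencies, so $f\in\cP_0$. Finally, if $u^\eps$ converged in $C([0,T];\mathcal D')$, then $u^{\eps_n}(t_n)$ would tend to $f$ in $\mathcal D'$ for all $\eps_n,t_n\to0$. This contradicts the first assertion with $\chi=-1$.
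\end{proof}

\subsection{Inflation along the whole family}
Fix $\varphi\neq0$ with $\widehat\varphi\in C_c^\infty(\{1<|\xi|<2\})$, and put $\varphi_r=\rho_r*\varphi$ for $r>0$. Fix $r_0\in(0,1]$ such that $\varphi_r\neq0$ for $r\le r_0$. The next lemma is a uniform version of the one-bubble estimates of \cite{AC,Tho}.

\begin{lem}[Growth of one bubble]\label{lem:bubble}
Let $\vartheta>0$ be small, let $\sigma>0$ and $0<\tau_0\le1$. For $B$ large enough and all $r>0$, we have $T^*(B\varphi_r)>B^{-m(1+\vartheta)}$. If in addition $r_0/2\le r\le r_0$ and $\tau_0\le\tau\le1$, then
\[
\norm{S_t(B\varphi_r)}_{\dot H^\sigma}\geq cB^{1+m\sigma(1-\vartheta)}\qquad\text{at }t=\tau B^{-m(1+\vartheta)}.
\]
\end{lem}

\begin{proof}
Define $\delta$ and $h$ by $\vartheta=\frac\delta{1+\delta}$ and $h=B^{-m(1-\vartheta)}$. Then $Ah^{1/m}=B$ and $(kh^2)^{-1}=B^{-m(1+\vartheta)}$. The functions $\widehat\rho(r\xi)\widehat\varphi(\xi)$ are bounded in $C_c^\infty$, uniformly in $r$. Thus $w=\varphi_r$ is entire, and $|w(y)|\le C\jap{\Re y}^{-d}$ for $|\Im y|<1$. We apply Proposition~\ref{prop:main} with $F=0$, $\alpha=h$, $W=w(\cdot/h)$ and $g=\jap{\cdot/h}^{-d}$. By the Galilean and scaling invariances,
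\[
U(t,y)=h^{1/m}e^{-i(khy_1+k^2h^2t)}\,u(h^2t,hy+2kh^2te_1)
\]
solves \eqref{NLS} on $[0,(kh^2)^{-1}]$ with datum $Bw$. At $t=\tau(kh^2)^{-1}$, estimate \eqref{eq:single} gives
\[
B^{-1}U=w\,e^{i(\widetilde\phi-\mu\tau|w|^{2m})/h}+o_{L^2}(1),\qquad|\nabla\widetilde\phi|\le C\lambda.
\]
Therefore, uniformly in $r$ and $\tau$,
\[
B^{-1}\norm{U(t,\cdot+he_1)-U(t)}_{L^2}=\big\|w\big(e^{-i\mu\tau\partial_1|w|^{2m}}-1\big)\big\|_{L^2}+o(1).
\]
Suppose that the norm on the right vanishes. The continuous function $\tau\partial_1|w|^{2m}$, which is zero wherever $w$ is, then takes its values in $2\pi\Z$. It is thus constant, which forces $w=0$. By compactness, the norm is bounded below for $r\in[r_0/2,r_0]$ and $\tau\in[\tau_0,1]$. We conclude by Lemma~\ref{lem:osc} and conservation of mass.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
We may assume that $\sigma\le s$. Since $\sigma>I(s)$, we can choose $s'\in(s,s_c)$ close to $s$ and $\vartheta>0$ small so that
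\[
2\gamma:=\sigma\big(1+m(1-2\vartheta)(s_c-s')\big)-s'>0.
\]
We set
\[
\beta'=2+m(s_c-s')(1+\vartheta),\qquad\beta=2+m(s_c-s')(1+2\vartheta),\qquad w_j=2^{j(\frac d2-s')}\varphi(2^j\cdot).
\]
Given $f_*\in H^d$ and a large integer $j_0$, our datum will be $f=\lim_jf_j$, where
\[
f_j=f_*+\sum_{l=j_0}^jw_l(\cdot-x_l)
\]
and the centers $x_l$ are to be chosen. As $\norm{w_l}_{H^s}\le C2^{-l(s'-s)}$, the data obtained in this way are dense in $H^s$.

\smallskip\noindent\emph{Step 1: each bubble separately.}
The function $\rho_\eps*w_j$ is the image of $B_j\varphi_{2^j\eps}$ under the scaling with $R=2^{-j}$, where $B_j=2^{j(s_c-s')}$. We claim that, if $j_0$ is large,
\begin{equation}\label{eq:each}
T^*(\rho_\eps*w_j)>\eps^\beta\qquad(j\geq j_0,\ 0<\eps\le1).
\end{equation}
If $\eps^\beta\le2^{-j\beta'}$, this follows from Lemma~\ref{lem:bubble}. Otherwise $2^j\eps>2^{j(1-\beta'/\beta)}$, and the rapid decay of $\widehat\rho$ gives $\norm{\rho_\eps*w_j}_{H^d}\le2^{-j}$. The solution then exists on $[0,1]$, with $H^d$ norm at most $2^{1-j}$.

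For small $\eps$, let $j(\eps)$ be the integer $j$ such that $r_0/2<2^j\eps\le r_0$. We have $\eps^\beta=\tau2^{-j\beta}$ with $\tau=(2^j\eps)^\beta\in[(r_0/2)^\beta,1]$. Lemma~\ref{lem:bubble}, applied with $2\vartheta$, gives
\begin{equation}\label{eq:lower}
\norm{S_{\eps^\beta}(\rho_\eps*w_j)}_{\dot H^\sigma}\geq c\,2^{j(\sigma-s_c)}B_j^{1+m\sigma(1-2\vartheta)}\geq c'\eps^{-2\gamma},\qquad j=j(\eps).
\end{equation}

\smallskip\noindent\emph{Step 2: choice of the centers.}
Whatever the centers, the Fourier transform of $\rho_\eps*f_j$ has $L^1$ norm at most $C2^{j(d/2-s')}$. Since $\beta>m(\frac d2-s')$, it follows from \eqref{eq:wiener} that there is $\eps_0\le4^{-j_0}$ such that
\begin{equation}\label{eq:low}
T^*(\rho_\eps*f_j)>\eps^\beta\qquad\text{if }j\geq j_0-1\text{ and }\eps\le\min(\eps_0,4^{-j}).
\end{equation}
We choose $x_j$ inductively so that $T^*(\rho_\eps*f_j)>\eps^\beta$ for all $\eps\le\eps_0$. This property holds for $f_{j_0-1}=f_*$ by \eqref{eq:low}. Assume that it holds for $f_{j-1}$. By \eqref{eq:each}, Lemma~\ref{lem:far} applies to the compact family of triples $(\eps^\beta,\rho_\eps*f_{j-1},\rho_\eps*w_j)$, $4^{-j}\le\eps\le\eps_0$. We can thus take $x_j$ so large that, for these $\eps$, the solution $u_j^\eps(t)=S_t(\rho_\eps*f_j)$ exists on $[0,\eps^\beta]$ and satisfies there
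\begin{align}
\norm{u_j^\eps-u_{j-1}^\eps}_{H^d}&\le\norm{S_t(\rho_\eps*w_j)}_{H^d}+2^{-j},\label{eq:cauchy}\\
\norm{u_j^\eps}_{H^\sigma}&\geq\max\big(\norm{u_{j-1}^\eps}_{H^\sigma},\norm{S_t(\rho_\eps*w_j)}_{H^\sigma}\big)-2^{-j}.\label{eq:keep}
\end{align}
The smaller values of $\eps$ are covered by \eqref{eq:low}, which completes the induction.

\smallskip\noindent\emph{Step 3: conclusion.}
Fix a small $\eps$. By Step 1, the right-hand side of \eqref{eq:cauchy} is at most $3\cdot2^{-j}$ for large $j$. Hence $u_j^\eps$ converges in $C([0,\eps^\beta];H^d)$, and its limit is the solution $u^\eps$ with datum $\rho_\eps*f$. Since $4^{-j(\eps)}\le\eps$, inequality \eqref{eq:keep} holds for all $j\geq j(\eps)$. With \eqref{eq:lower}, we obtain $\norm{u^\eps(\eps^\beta)}_{H^\sigma}\geq c'\eps^{-2\gamma}-1\geq\eps^{-\gamma}$.
\end{proof}

\subsection{Pathological set}
We finally prove Theorem~\ref{thm:generic}. For $0<\sigma\le d$, let $\cO(\sigma,n)$ be the set of $f\in H^s$ such that $\norm{u^\eps(t)}_{H^\sigma}>n$ for some $\eps,t\in(0,1/n)$. It is open by Lemma~\ref{lem:open}, and
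\[
\cP_\sigma=\bigcap_{n\geq1}\cO(\sigma+1/n,n)\qquad(0\le\sigma\le s).
\]
So $\cP_\sigma$ is always a $G_\delta$ set. By Baire's theorem, it remains to show that $\cO(\sigma,n)$ is dense for all $\sigma$ above the claimed threshold, and we may assume that $\sigma\le s$.

For this it is enough to find data $w_l\in H^d$ and times $0<t_l<T^*(w_l)$ such that
\begin{equation}\label{eq:zero}
\norm{w_l}_{H^s}\to0,\qquad t_l\to0,\qquad\norm{S_{t_l}w_l}_{H^\sigma}\to\infty.
\end{equation}
Indeed, let $f_*\in H^d$. By Lemmas~\ref{lem:far} and~\ref{lem:open}, the function $f_*+w_l(\cdot-y)$ belongs to $\cO(\sigma,n)$ if $l$, and then $|y|$, are large enough.

Put $\theta_0=3s+\frac2m-\frac12$, so that $\theta=\min(\frac1m,(\theta_0)_+)$. If $\theta_0\geq\frac1m$, density follows from Theorem~\ref{thm:family}. If $\theta_0<0$, it follows from Theorem~\ref{thm:phase}. Two cases remain.

\heading{The case $0\le\theta_0<1/m$}
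We use a background of large amplitude and a sheet that is modulated at the scale $h$. Apply Proposition~\ref{prop:main} with
\[
F=e^{-x\cdot x},\qquad W=e^{-x_1^2/h^2}e^{-x'\cdot x'}\cos(x_2/h),\qquad g=\omega(x)\jap{x_1/h}^{-2},\qquad\alpha=k^sh^{1/2}.
\]
Conditions \eqref{H1} and \eqref{H2} are clear. The inequality $\theta_0<\frac1m$ reads $m-6ms>2$, so \eqref{H3} holds for small $\delta$. The amplitude of the background is
\[
a:=A\alpha=h^{-\theta_\delta},\qquad\theta_\delta=\theta+\delta\big(\tfrac1m+2s\big).
\]
By \eqref{eq:initial} and \eqref{eq:final},
\[
\norm{u(0)}_{H^s}\le Ca,\qquad\norm{a^{-1}u(1/k)-Fe^{-i\mu\Theta(1)}}_{L^2}\le C(\lambda+k^{-s})\to0.
\]
For almost every $x$,
\[
\Theta(1,x)-\kappa\mathbf 1_{(0,2)}(x_1)e^{-2m|x'|^2}\cos^{2m}(x_2/h)\to0.
\]
Take $y=\frac\pi2he_2$. Averaging in the fast variable $x_2/h$, we find that $a^{-2}\norm{u(1/k,\cdot+y)-u(1/k)}_{L^2}^2$ tends to
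\[
\frac1{2\pi}\int_{0<x_1<2}\int_0^{2\pi}|F(x)|^2\,\big|\exp\big(i\kappa e^{-2m|x'|^2}(\cos^{2m}\eta-\sin^{2m}\eta)\big)-1\big|^2\,d\eta\,dx>0.
\]
Lemma~\ref{lem:osc} gives $\norm{u(1/k)}_{\dot H^\sigma}\geq cah^{-\sigma}$. We now rescale $u$ by the factor $R<1$ defined by $R^{s_c-s}=h^{\theta_\delta+\delta}$. The new datum has $H^s$ norm at most $Ch^\delta$. At time $R^2/k$, the new solution has $\dot H^\sigma$ norm at least
\[
cR^{s_c-\sigma}ah^{-\sigma}=c\,h^{\delta+(s-\sigma)\frac{\theta_\delta+\delta}{s_c-s}-\sigma}.
\]
The condition $\sigma>\sigma_*$ is equivalent to $(s-\sigma)\theta<\sigma(s_c-s)$. The exponent is therefore negative for small $\delta$, and \eqref{eq:zero} holds.

\heading{The focusing case with $d=3$ and $p\in\{3,5\}$}
We use two known radial blow-up solutions $U$ on a finite interval $[0,T)$. For each of them, there are parameters $\lambda(t),r(t),\gamma(t)$ such that
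\[
U(t,x)-\lambda(t)^{-1/m}Q\Big(\frac{|x|-r(t)}{\lambda(t)}\Big)e^{i\gamma(t)}
\]
converges in $L^2(\R^3)$ as $t\to T$, where $|Q|$ is the one-dimensional ground state. For $p=3$, such a solution exists in $C([0,T);H^1)$, with $r(t)\sim(T-t)^{1/3}$ and $\lambda(t)\sim(T-t)^{2/3}$ \cite[Theorem 1.2]{MRS}. For $p=5$, it exists in $C([0,T);H^3)$, with $r(t)\to r_*>0$ and $\lambda(t)\to0$ \cite{RS}.

In both cases, the shell $\{||x|-r(t)|<\lambda(t)\}$ has a volume that tends to zero, and it carries a mass bounded from below. By the H\"older and Sobolev inequalities, $\norm{U(t)}_{\dot H^\sigma}\to\infty$ for $0<\sigma\le s$. After scaling by a small factor $R$, the datum has $H^s$ norm $O(R^{s_c-s})$, and the $\dot H^\sigma$ norm exceeds $1/R$ at some time smaller than $R^2T$. This is \eqref{eq:zero} for $p=5$. For $p=3$, we further approximate the datum in $H^1$ by a smooth function, using continuous dependence in $H^1$ and persistence of regularity \cite{Caz}. The proof of Theorem~\ref{thm:generic} is complete.\qed

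\end{document}
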